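# A Double-Logarithmic Law for the Dynamic Friction of Two Hard Disks in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** The friction of two hard disks, pressed by a piston against a thermal wall of temperature $T$ that slides at speed $U$, is studied analytically. Simulations by Awazu (arXiv:cond-mat/0102246) indicated that this system obeys the Amontons–Coulomb laws. We treat the light-load limit and prove that, for every box height $Y>4$, the friction coefficient at large $U/\sqrt T$ lies between a positive constant and a constant times $\ln\ln(U/\sqrt T)$. For $Y\ge5$ it is of exactly the order $\ln\ln(U/\sqrt T)$. The friction is thus of the order of the load, but the apparent Coulomb plateau rises without bound.

---

Sliding friction is usually proportional to the load (Amontons) and independent of the sliding speed (Coulomb). It is natural to ask how small a mechanical system can reproduce these rules. Two hard disks in a rectangular box already show a van der Waals loop [1]. Their partition function [2] and their mean hopping and collision times [3] are known exactly. Awazu [4] closed the box with a loaded piston and drove it with a sliding thermal wall. His simulations gave a friction nearly constant at high speed and nearly proportional to the load at light load. Wall-driven hard disks have been analysed in other settings [5,6], but we know of no analytic result on the friction in this model.

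In this paper we determine the order of the dynamic friction at light load. One ingredient is known from the infinite-horizon Lorentz gas: a trajectory at a small angle $\theta$ to a corridor is typically scattered to an angle of order $\sqrt\theta$ [7]. Two disks in a channel were related to such a corridor in Ref. [6]. We prove the version of this square-root law that we need, and show that its iteration governs the friction.

The model is that of Ref. [4]. Two elastic disks of unit mass and unit radius move in a box of height $Y>4$ with reflecting top and bottom. The right wall is a piston of unit mass, pushed inward by a force $f$. A disk reaching the left wall with horizontal and vertical velocity $(v_h,v_v)$ is emitted with a new velocity $(V_h,V_v)$, drawn independently from

$$P_h(V_h)=\frac{V_h}{T}e^{-V_h^2/2T}\quad(V_h>0),\qquad P_v(V_v)=\frac{e^{-(V_v-U)^2/2T}}{\sqrt{2\pi T}}. \tag{1}$$

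We start from equilibrium and switch on $U$ at time zero. Let $\mu(t,f)$ be the mean vertical force exerted by the left wall during $[0,t\sqrt T/f]$, divided by $f$. Here $\sqrt T/f$ is the time scale of the thermal motion of the piston. Taking the limits in the order usual in kinetic theory, we define

$$\mu_-=\liminf_{t\to\infty}\,\liminf_{f\to0}\mu(t,f),\qquad \mu_+=\limsup_{t\to\infty}\,\limsup_{f\to0}\mu(t,f).$$

**Theorem.** *For each $Y>4$ there are constants $c,C>0$ such that, for all sufficiently large $U/\sqrt T$,*

$$c\le\mu_-\le\mu_+\le C\ln\ln(U/\sqrt T).$$

*If $Y\ge5$, then also*

$$\mu_-\ge c\ln\ln(U/\sqrt T).$$

The mechanism is as follows. Disks that approach with horizontal speed $w\ll U$ separate with horizontal speed of order $\sqrt{wU}$. It therefore takes about $\ln\ln(U/\sqrt T)$ collisions to raise a thermal horizontal speed to order $U$. Each is followed by a wall collision that transfers vertical momentum of order $U$, and the whole climb takes a time of order $U/f$. For $Y\ge5$ the disks can then pass each other without touching. The wall absorbs the horizontal energy, and the climb starts again.

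We measure velocities in units of $\sqrt T$, lengths in $T/f$ and times in $\sqrt T/f$. Then $T=f=1$ and the disk diameter is $\rho=2f/T$. The centres move in $[0,L]\times[0,b\rho]$, where $L$ is the piston coordinate and $b=(Y-2)/2>1$. We write $h=V_h$ and take $U$ large. Constants $c,C$ depend only on $Y$ and on any stated bound for the energy in units of $U^2$.

Let $N$ count the collisions with the left wall ("wall collisions") up to time $t$, and let $\sum$ run over them. The total horizontal momentum $P$ and the total energy $E$, which includes the potential $L$, satisfy

$$\sum(h+|v_h|)=t+P(t)-P(0),\qquad E(t)-E(0)=\tfrac12\sum(|V|^2-|v|^2),\qquad P^2\le6E.$$

The sum $\sum h$ grows linearly in $N$, while $|P|$ is at most of order $(E(0)+\sum|V|^2)^{1/2}$. Hence $N$ has an exponential tail, uniformly in $\rho$. Wald's identity gives $\langle\sum h\rangle=\sqrt{\pi/2}\,\langle N\rangle$, $\langle\sum V_v\rangle=U\langle N\rangle$ and $\langle\sum|V|^2\rangle=(U^2+3)\langle N\rangle$. Since $t\mu=U\langle N\rangle-\langle\sum v_v\rangle$, we obtain

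$$\langle N\rangle+\Big\langle\sum|v_h|\Big\rangle\le t+O(\sqrt t), \tag{2}$$

$$t\mu\le3U\langle N\rangle+O(1), \tag{3}$$

$$2Ut\mu\ge\Big\langle\sum\big[v_h^2+(v_v-U)^2\big]\Big\rangle-3\langle N\rangle-O(1). \tag{4}$$

For (3) we applied the Cauchy–Schwarz inequality to $\sum v_v$. The error terms refer to $t\to\infty$ and may depend on $U$, but not on $\rho$. Between wall collisions the sum of the three horizontal coordinates has acceleration $-1$, so no such interval lasts longer than $C\sqrt E$.

First, we take the limit $\rho\to0$ by comparison with the case $U=0$. We use the standard facts that the equilibrium motion is defined almost surely (see, e.g., [8]) and preserves the Gibbs measure.

At each emission, call the emitted disk A and the other disk B. A *step* runs from one emission to the next. A *bounce* is a collision with the piston. An *encounter* is an interval in which the horizontal distance of the centres is below $\rho$. The first encounter of a step is its *meeting*, and an encounter without contact is a *pass*. Unfolding the reflections at the top and bottom turns each vertical motion into a uniform rotation of a *phase*.

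**Lemma 1.** *Fix $U$. Every sequence $\rho\to0$ has a subsequence along which the motion converges in law to a process with these properties.*

*(i) The disks are points on a half-line. Encounters are instantaneous, are separated from bounces and wall collisions, and conserve the horizontal momentum and kinetic energy of the pair.*

*(ii) The two phases at the start of each meeting are uniform. They are independent of each other, of $(h,V_v)$ and of the earlier steps. If they lead to a pass or to a single nongrazing collision, the outcome is that of hard-disk mechanics.*

*(iii) Given all these data, if A returns directly to the wall after a single collision, then $v_v<0$ with probability $1/2$.*

*Proof.* For $U=0$, with heights scaled by $\rho$, the Gibbs density is at most $Ce^{-E}$. Integrating the flux shows that, in a fixed time interval:

- the mean numbers of encounters, bounces and wall collisions are bounded;
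- the mean number of bounces and wall collisions with the disks horizontally within $\ell$ of each other is $O(\ell)$, as is the mean time spent so close;
- the state of B and the piston at emissions has a bounded, exponentially decaying intensity.

The first $n$ draws for $U>0$ have likelihood ratio $\prod e^{UV_v-U^2/2}$, with second moment $e^{nU^2}$. Events of vanishing equilibrium probability during $n$ steps therefore have vanishing probability for $U>0$. This gives tightness and (i). It also lets us confine emission states to compact sets on which B is away from the wall, has vertical speed $s>0$, and has nonzero relative speed at bounces.

Given such a state, the meeting time $t_0(h)$ is positive, piecewise smooth and strictly decreasing in $h$. The phases advance by $V_vt_0/\rho$ and $st_0/\rho$. A Fourier mode involving the phase of A vanishes in the limit by oscillation in $V_v$. A nonconstant mode involving only B vanishes by oscillation in $h$. This proves the independence in (ii). Passes and single nongrazing collisions depend continuously on the data, which gives the rest of (ii).

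For (iii), fix $h$ and divide the range of $V_v$ into intervals, of length $O(\rho)$, on which the meeting phase $\varphi$ of A makes one turn. Suppose A leaves a collision at distance $x$ from the wall with velocity $(a_h,a_v)$. Its phase on reaching the wall is $xa_v/(\rho|a_h|)$ plus a term with bounded $\varphi$-derivative. As $\varphi$ varies, the impact parameter changes and $(a_h,a_v)$ moves along a circle at a nonzero rate. Thus $a_v/a_h$ has nonzero derivative except at isolated points, and the arrival phase becomes uniform and independent of $\varphi$. ∎

Because $N$ is uniformly integrable, it suffices to estimate the right sides of (3) and (4) for these limit processes.

An encounter leaves the left disk with at most half the horizontal momentum of the pair. If that disk moves left, a later encounter can only speed it up, because the other disk must be faster to catch it. Hence:

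$$\text{an encounter that leaves the left disk with velocity }-a<0\text{ is followed by }|v_h|\ge a. \tag{5}$$

Next, we describe the *free motion* of B and the piston, in which A is ignored. Let B have position $x$, horizontal velocity $u$ and vertical speed $s$, and let the piston have velocity $p$. Put

$$e=\tfrac12p^2+L,\qquad e_B=\tfrac12u^2+x,\qquad R^2=\tfrac12u^2+e,\qquad \mathcal E=R^2+\tfrac12s^2 .$$

The free motion conserves $R$. Bounces recur with period $2g$, where $g=[(p-u)^2+2(L-x)]^{1/2}\le2R$. A bounce exchanges $u$ with $p$ and $e$ with $e_B$, and it lowers $u$ by $g$. At a meeting, let $w=h-u>0$ be the approach speed, and put

$$\sigma=s+U,\qquad q=w/\sigma .$$

**Lemma 2.** *As long as $x\ge0$, the free motion has these properties.*

*(a) The meeting occurs at a time $t_0\le5R$ after the emission, and hence at $x\le5hR$.*

*(b) After at least one bounce, the initial value of $e$ is at most $x+6R|u|$.*

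*(c) We have $t_0\le4g+8w$ and $\mathrm{Prob}(w\le\eta)\le C\eta$.*

*(d) If $R\le CU$ and initially $\min(e_B,e)\le\eta^2U^2$ with $\eta\le1$, then $\min(u^2,e)\le C\eta U^2$ thereafter.*

*Proof.* Part (a) follows from $0\le x+L\le2R^2+2Rt-t^2/2$.

Let $u_k=u_0-kg$ be the velocity after $k$ bounces, and let $x_1$ be the position of the first bounce. Summing the arithmetic progression gives $x\ge x_1+u_1^2-u_k^2-2g|u_k|$. The initial value of $e$ is $x_1+u_1^2/2$, so (b) follows.

If the meeting follows $k\ge1$ bounces, then $t_0\le2g(k+1)$ and

$$wt_0=x(0)+\int_0^{t_0}(u-u_k)\,dt\ge k(k-1)g^2 .$$

Thus $(k-1)g\le4w$, which gives $t_0\le4g+8w$ and $|h-u_1|\le3w$. If $k=0$, then $t_0\le2g$ and $h-u_0=w$. Since $h$ has bounded density, (c) follows.

For (d), suppose first that $e_B\le\eta^2U^2$. The next bounce comes within time $CU$, when still $e_B\le C\eta U^2$. The piston takes this energy, and the velocity of B decreases. A further bounce requires $u>p\ge-\sqrt{2e}$, and in that case $R^2\le C\eta U^2$. If instead $e\le\eta^2U^2$, this persists until a bounce leads to the first case. ∎

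Now we derive the square-root law. At most one segment of the free path of B has $|u|<g/2$. If there is one, ending at time $t_*$, put $h_*=x(t_*)/t_*$. Fix a small constant $q_*$. Call a meeting *regular* if

$$h\le\sigma^{1/100},\qquad|V_v-U|\le\sigma^{1/100},\qquad w\ge\sigma^{-1/100},$$

and if, whenever $q\le q_*$ and $h_*$ exists, $|h-h_*|>C_1hq^{3/8}$. The constant $C_1$ is fixed in the proof below. By Lemma 2(c) and the bounded density of $\ln h$,

$$\mathrm{Prob}(\text{irregular and }q\le\epsilon)\le C(\epsilon^{3/8}+\sigma^{-1/100}),\qquad \mathrm{Prob}(\text{irregular})\le0.01. \tag{6}$$

Call a meeting *slow* if it is regular and $q\le q_*$. Call its step *clean* if A returns directly to the wall after a single collision whose normal $n$ and horizontal impulse $J$ satisfy

$$|n_v|\le Cq^{1/2},\qquad cq^{5/8}\sigma\le J\le Cq^{1/2}\sigma. \tag{7}$$

**Lemma 3.** *Given a slow meeting, the step is clean with probability at least $1-Cq^{1/8}\ge1/2$.*

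*Proof.* During the encounter, measure lengths and times in units of $\rho$, with time zero at its start. Put $\Omega=\max(s,|V_v|)$, which is comparable to $\sigma$, and $\delta=q^{1/8}$. Let $d(t)$ be the height difference in the absence of collisions.

In $[-b/\Omega,3b/\Omega]$ there are boundedly many reflections at the top and bottom. At each, the height of the other disk is uniform. With probability at least $1-C\delta$, therefore, $|d|\ge\delta$ at all these reflections and at time zero. Assume this.

The faster disk sweeps the whole height within time $2b/\Omega$, so the first contact occurs at some $t_c\le2b/\Omega$. There $d^2=1-(1-wt_c)^2$, whence $wt_c\le d^2\le Cq$. On the last linear piece before contact, $|d|$ falls by at least $\delta/2$. Thus $d\dot d<0$ and $|\dot d|\ge\delta/2t_c\ge c\delta\Omega$, and

$$|d\dot d|\ge(wt_c)^{1/2}|\dot d|\ge c\delta\sqrt{w\Omega}.$$

The impulse is $j=wn_h+|d\dot d|$, with $|n_v|=|d|$ and $J=jn_h$. This gives (7).

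The disks then leave the encounter within time $|d/\dot d|\le Cq^{3/8}/\Omega$. A reflection during this time would place the contact within $Cq^{3/8}$ of the top or bottom. The collisionless motion would then have a nearby reflection with $|d|\le Cq^{3/8}<\delta$, which is excluded. So there is no second collision.

It remains to show that B does not catch A. By (7) and regularity, $J\ge c\sigma^{0.36}$ and $w+h\le J/100$. In the original units, A returns in time

$$\Delta=\frac{ht_0}{J-h}\le\frac{2h}{J}(4g+8w),$$

where $g$ is the value before the collision and $h/J\ll1$.

Suppose B catches A. It must do so with a velocity taken from the piston, and bounces never lower $p$. Hence $p(t_0)-u<\Delta-0.9J$. Since $|p-u|\le g$, this forces $g\ge J/2$, and then $\Delta\ll g$.

Let $t'\le t_0+\Delta$ be the first bounce after the collision. In the free motion, with the collision omitted, the gap $L-x$ at time $t'$ is $J(t'-t_0)\ll g^2$. The relative speed is therefore at least $g/2$, and the gap is closing because $p-u<\Delta<g/2$. So the free motion bounces by time $t_0+5\Delta$. As $|u|<g/2$, this bounce is at $t_*$, and

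$$0<h-h_*=\frac{w(t_*-t_0)}{t_*}\le\frac{10hw}{J}\le C_1hq^{3/8}.$$

This contradicts regularity. ∎

A clean step lasts at most $10R$. It sends B to the right with speed at least $J/2$, raises $R^2$ by between $J^2/4$ and $J^2$, and changes $s$ by at most $Cq\sigma$. It raises $\mathcal E$ by at most $j(h+|V_vn_v|)-j^2/2\le V_v^2n_v^2$.

We now iterate. Fix a small constant $\epsilon_*$, and start at an emission with $R_0<\epsilon_*\sigma_0$. A *climb* is a sequence of clean steps from this state. It is *completed* when $R\ge\epsilon_*\sigma_0$, and it *fails* at the first earlier step that is not clean. At the $k$th emission put $\epsilon_k=\max(R_k/\sigma_0,\sigma_0^{-2/3})$.

**Lemma 4.** *Along a climb,*

$$\epsilon_k\le\epsilon_{k+1}\le C\epsilon_k^{1/2},\qquad \epsilon_{k+2}\ge c\,\epsilon_k^{4/5}\quad(k\ge1). \tag{8}$$

*The climb is completed with probability at least $1/2$, also when it is started at a given regular meeting. It has at most $C\ln\ln\sigma_0$ steps, and at least $c\ln\ln(1/\epsilon_0)-C$ if it is completed. Its clean steps last at most $C\sigma_0$ in total, and the mean increase of $\mathcal E$ is at most $CU^2$.*

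*Proof.* Assume inductively that $\sigma$ stays within a factor two of $\sigma_0$. A regular meeting has $q_k\le C\epsilon_k$, so (7) gives the first part of (8). It also gives $R_1\ge\sigma_0^{1/3}$ and, at each clean step $i$,

$$(w+h)_i\le C\sigma_0(J_i/\sigma_0)^{3/2}\le C\sigma_0\,\epsilon_{i+1}^{3/2}.$$

After step $k$, B moves right faster than the newly emitted A, so it bounces before the next meeting. Lemma 2(a,b) then yields

$$R_k^2\le CR_k(w+h)_k+11R_{k+1}(w+h)_{k+1}\le C\sigma_0^2\,\epsilon_{k+2}^{5/2}.$$

This is the second part of (8), and it implies $\epsilon_{k+2}\ge\epsilon_k^{9/10}$.

The step counts follow, and so does $\sum_k\epsilon_k^a\le C_a\epsilon_*^a$ for every $a>0$. With $a=1$ this bounds the total change of $s$, which closes the induction. It also bounds the duration and the mean energy gain of the clean steps.

By (6) and Lemma 3, step $k$ fails with conditional probability at most $C\epsilon_k^{1/100}$. These bounds sum to less than $1/2$. The energy gain of a failed step is at most $|V|^2/2$, and by Cauchy–Schwarz its mean is at most $CU^2\langle\sum_k\epsilon_k^{1/200}\rangle\le CU^2$. ∎

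For faster meetings we need some explicit outcomes. At a regular meeting $h$ and $V_v-U$ are negligible compared with $\sigma$, so we first set them to zero. Write $(w,\sigma)=r(\sin\beta,\cos\beta)$.

**Lemma 5.** *If $b\sin\beta>1$, some phases give a pass. If*

$$0<\alpha<\pi/4,\qquad\alpha+\beta<\pi/2,\qquad\cos(\alpha+\beta)+2b\sin\beta>1,$$

*some phases give a single collision, which we call a move. After it, B has horizontal velocity $u'$ and downward velocity $s'$, where*

$$(u',\,s'+U)=r\cos(\alpha+\beta)\,(\sin\alpha,\cos\alpha), \tag{9}$$

*and A has horizontal velocity $-(w+u')$.*

*Proof.* Let $\xi$ be the horizontal separation. For the pass, put the disks at the top and bottom when $\xi=0$. Then $|d|\ge b-\sigma|t|$, so their distance is at least $b\sin\beta$.

For the move, let B descend and A ascend, with contact at $(\xi,d)=(\cos\alpha,\sin\alpha)$. Choose the common height so that, backward in time, $d$ grows to a value arbitrarily near $b$ before any reflection. At all earlier times $|\dot d|\le\sigma$ gives

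$$\xi\cos\beta+|d|\sin\beta\ge\cos(\alpha+\beta)+2b\sin\beta-o(1)>1,$$

so there is no earlier contact. The impulse is $j=r\sin(\alpha+\beta)$, which gives (9).

Since $j\sin\alpha<\sigma$, the negative parts of the new velocities $s-j\sin\alpha$ and $U-j\sin\alpha$ add up to at most $j\sin\alpha$. Hence $\xi\cos\alpha+|d|\sin\alpha$ grows at a rate of at least $j(1-2\sin^2\alpha)>0$, whatever reflections occur. There is no later contact. ∎

These outcomes persist under small changes of the phases and velocities. By Lemma 1(ii) they occur, to any prescribed accuracy, with a probability bounded below on compact sets of parameters. A move with small $\alpha$ is available for every $\beta\in(0,\pi/2)$.

**Lemma 6.** *From an emission with $R\ge\epsilon_*U$, with probability at least $c$, one of the next two wall collisions has $|v_h|\ge cR$.*

*Proof.* With probability at least $0.4$ the meeting is regular and $1\le h\le2$. If $w\ge R/2$, apply (5).

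Otherwise $e\ge R^2/2$. With probability at least $c$, the meeting leaves the left disk moving left and the right disk with velocity $u'\ge1$. To see this, use a clean step if $q\le q_*$, a pass if $b\sin\beta\ge(1+b)/2$, and a move in between. If $u'\ge R+4$, momentum conservation and (5) finish the proof.

If not, the new value of $R$ is at most $2R$. Require the next draw to have $h<1$. The next encounter, in this step or the following one, then comes after a bounce and at $x\le10R$. By Lemma 2(b), the right disk arrives with speed at least $cR$, necessarily moving left. Apply (5) again. ∎

The upper bound now follows. From any emission with $R<\epsilon_*U$, run a climb until $R\ge\epsilon_*U$. This takes at most $C\ln\ln U$ steps, since one clean step suffices when $\sigma_0\ge U^3$. By Lemma 6, every block of $C\ln\ln U$ steps therefore contains a wall collision with $|v_h|\ge cU$ with conditional probability at least $c$. Comparison with (2) gives

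$$\langle N\rangle\le Ct\,\frac{\ln\ln U}{U}+O(\sqrt t), \tag{10}$$

and (3) gives $\mu_+\le C\ln\ln U$.

Next, we show that long climbs recur when $Y\ge5$, that is, $b\ge3/2$. We begin with the collision rules alone, in units where $U=1$.

**Lemma 7.** *From any $(w,s)$ with $w>0$, finitely many single collisions, each replacing $(w,s)$ by $(|u'|,|s'|)$, lead to $b\sin\beta>1$. In each of them $u'\ne0$, and the horizontal velocity of A is less than $\min(u',0)$.*

*Proof.* If $s=0$, one move makes it positive. As long as $s'\ge0$, a move replaces $\beta$ by $\alpha$ and multiplies $r$ by $\cos(\alpha+\beta)$.

Let $\beta_*\le1/8$. A move with $\alpha=2^{-k}\beta_*$ and large $k$ changes $\sigma$ arbitrarily little. Then double $\beta$ repeatedly, which is allowed because $1-\cos3\beta\le9\beta^2/2<2b\sin\beta$. The doublings multiply $r$ by at least $1-\tfrac32\beta_*^2$. We thus reach $\beta=\beta_*$ with $\sigma$ multiplied by at least $1-2.1\beta_*^2$.

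If $s<6/5$, do this with small $\beta_*$. In terms of the new $w$, the loss in $s$ is at most $(2.1+o(1))w^2/(1+s)$. Then let both disks move upward at mid-height and collide, B above A, at normal angle $\alpha=2w$. The impulse is

$$j=w\cos\alpha+(1-s)\sin\alpha=(3-2s)w+O(w^3).$$

The disks separate horizontally at speed $2j\cos\alpha-w\ge w/5-O(w^3)$. The encounter therefore lasts a time $O(w)$ and contains no reflection. If $u'$ vanishes, change $\alpha$ slightly. The collision raises $s$ by $(6-4s)w^2+O(w^4)$. Since $(6-4s)(1+s)\ge2.64$ on $[0,6/5]$, each such cycle has a net gain of order $\beta_*^2$. Finitely many cycles give $s\ge6/5$.

Finally take $\beta_*=1/8$, which leaves $\sigma\ge2.127$. The move with $\alpha=3/4$ is allowed, since $\cos\frac78+3\sin\frac18>1.01$. It multiplies $\sigma$ by $\cos\frac34\cos\frac78/\cos\frac18>0.472$, so $s'>0$. Now $\beta=3/4$, and $b\sin\beta>1.02$. ∎

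To include the piston, describe a meeting by the point $(w/U,s/U,L/U^2,p/U)$, whose components we again write as $(w,s,L,p)$. At regular meetings of bounded scaled energy, $h=O(U^{1/100})$ and $x=O(U^{1.01})$ are negligible on these scales. A disk moving left at a speed of order $U$ reaches the wall in time $o(U)$. Let $Z$ be the set where $w=0$ or $e=0$.

Call a point *good* if the following holds for all large $U$ and all regular meetings in some neighbourhood of it. With probability bounded below, and after boundedly many steps and at most one climb, a regular meeting is a pass and B goes directly to the wall.

Call the point *direct* if no climb is needed, and each step on the route is either clean or has $w$ of order $U$ and no second encounter. Both properties are open, and their constants can be taken uniform on compact sets. Below, "small" means as small as desired for a small enough neighbourhood and large enough $U$. By (6), we may require each new meeting to be regular.

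**Lemma 8.** *For $b\ge3/2$, every point of $Z$ other than those with $w=e=0$ is direct, and every point is good.*

*Proof.* (1) Suppose $(w,s,0,0)$ is direct, with $w>0$, and consider a point $(0,s,L,p)$ with $e=w^2/2$. A clean step changes $R$ and $s$ little and leaves $e_B$ small. By Lemma 2(d) the next meeting is near $Z$, and by Lemma 2(b) its approach speed is not small. It is therefore near $(w,s,0,0)$, so our point is direct.

(2) Near a point $(w,s,0,0)$, the piston velocity stays above a small negative number during the time $o(U)$ needed to reach the wall. So no second encounter follows a pass or a collision from Lemma 7. After such a collision, Lemma 2(d) and the conservation of $R$ put the next meeting near $(|u'|,|s'|,0,0)$ or near one of the associated points in (1). Backward induction along the sequence in Lemma 7 proves the first assertion.

(3) Let $w,e>0$, with $L>0$ or $p>0$. A move with small $\alpha$ leaves $e_B$ small, and no bounce occurs before A returns. The next meeting is near the compact part of $Z$ with the same $s$ and with $R^2=e$. So the point is good without a climb.

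(4) Let $w>0$, $L=0$ and $p<0$, and suppose some move has $u'>|p|$. Then B bounces within time $o(U)$ and cannot catch A. The next meeting is near $(|p|,|s'|,0,u')$, which is covered by (3). Together with (2) and (3), this covers every point with $w>0$ that has a move with $u'>\sqrt{2e}$.

(5) Let $w=e=0$. Fix a small $\epsilon'$ and run a climb from $\epsilon_0<\epsilon'$. By (8), a completed climb has a step $k$ with

$$\epsilon'\le\epsilon_k\le C\epsilon'^{1/4},\qquad\epsilon_{k+1}\ge M\epsilon_k,\qquad M=c\,\epsilon'^{-1/20}.$$

Since $\epsilon_{k+1}^2\le\epsilon_k^2+Cq_k$, this step has $q_k\ge cM^2\epsilon_k^2$. Stop at the first regular meeting with this property and with $\epsilon_k$ in this range. There the move with $\alpha=\sqrt\beta$ is allowed and gives $u'\ge cMR>\sqrt{2e}$. These meetings lie near a compact set covered by (4). Hence all of $Z$ is good.

(6) The remaining points have $w>0$, $L=0$ and $p<0$. A move with small $\alpha$ leaves $e_B$ small. If no second encounter occurs, the next meeting is near $Z$ by Lemma 2(d). If B catches A, its speed is of order $U$, so the same lemma shows that $e$ is now small. The second encounter leaves the left disk with speed of order $U$, and the piston is too slow to cause a third. Again the next meeting is near $Z$. ∎

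One pass need not remove the energy of the piston. A second pass does.

**Lemma 9.** *Let $b\ge3/2$ and $\mathcal E\le K^2U^2$. There is a stopping rule, using at most three climbs and boundedly many other steps, under which at least $c\ln\ln U$ slow meetings occur with probability at least $c$.*

*Proof.* We stop at the end of any step that departs from the following route. Along the route the energy stays below $CU^2$.

Use Lemma 8 to reach a pass. The right disk then has $e_B=O(U^{1.01})$. By Lemma 2(d), the quantity $\omega=\min(u^2,e)/U^2$ is at most $U^{-1/3}$ at the next meeting.

Suppose $\omega\le\eta$ at a meeting, with $\eta\ge U^{-1/3}$, and suppose the step is clean or belongs to a direct route. Then $\omega\le C\eta^{1/4}$ at the next meeting. Indeed, if $e\le\eta U^2$, Lemma 2(d) applies at once. Otherwise, for small $\eta$, the step is clean and $J\le C\eta^{1/4}U$. It leaves $e_B\le C\eta^{1/2}U^2$, and Lemma 2(d) applies again.

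If $R<\epsilon_*\sigma$, run a climb. If it has at least $\frac14\ln\ln U$ steps, we are done. Otherwise the next meeting has $R\ge\epsilon_*U$ and $\omega\le\exp(-\sqrt{\ln U})$. It lies near a compact set of direct points, so boundedly many further steps give a second pass.

At this pass $w$ is of order $U$, so $e\le U^2\exp(-c\sqrt{\ln U})$. The disk left behind has velocity $h\le CU^{1/100}$. The next emission therefore has $\epsilon_0\le\exp(-c\sqrt{\ln U})$. By Lemma 4, a new climb has at least $c\ln\ln U$ steps with probability at least $1/2$. ∎

Finally, we prove the lower bounds. Call a wall collision *costly* if $v_h^2+(v_v-U)^2\ge c_0U^2$, with $c_0$ a small constant. By Lemmas 3 and 1(iii), a slow meeting leads to a costly collision with conditional probability at least $1/4$.

A *basic round* consists of a climb, if $R<\epsilon_*\sigma$, followed by two more steps unless the climb fails. These two steps begin with $R^2\ge c(\mathcal E+U^2)$. By Lemmas 4 and 6, with probability at least $c$ the round contains a costly collision that absorbs a fixed fraction of $\mathcal E$. In terms of the initial value $\mathcal E$,

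$$\langle\mathcal E_{\rm end}\rangle\le(1-c)\mathcal E+CU^2,\qquad\langle\text{duration}\rangle\le C(U+\sqrt{\mathcal E}).$$

Choose $K$ so that $\langle\mathcal E_{\rm end}\rangle\le(1-c/2)\mathcal E$ whenever $\mathcal E>K^2U^2$. Call a round *high* if it starts with $\mathcal E>K^2U^2$, and *low* otherwise.

Divide the motion into basic rounds, except that for $Y\ge5$ the low rounds follow Lemma 9. Put $\Lambda=\ln\ln U$ for $Y\ge5$ and $\Lambda=1$ otherwise. A low round has at most $C\ln\ln U$ steps. On average it lasts at most $CU$, raises $\mathcal E$ by at most $CU^2$, and contains at least $c\Lambda$ costly collisions.

Let $n$ be the number of low rounds begun before time $t$. Summing the mean energy changes over all rounds begun before $t$, and using $\mathcal E\ge0$, gives

$$\Big\langle\sum_{\rm high}\mathcal E\Big\rangle\le CU^2\langle n\rangle+O(1).$$

A high round has mean duration at most $C\mathcal E/U$, so $t\le CU\langle n\rangle+O(1)$. The mean number of costly collisions before time $t$ is therefore at least

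$$c\Lambda t/U-O(1). \tag{11}$$

Inserting this and (2) into (4) gives $2Ut\mu\ge c\Lambda Ut-3t-O(\sqrt t)$. Hence $\mu_-\ge c\Lambda$ for large $U$, which completes the proof of the Theorem. ∎

We can now compare with the simulations of Ref. [4]. For $Y\ge5$, (10) and (11) show that the rate of wall collisions is of order $(f/U)\ln\ln(U/\sqrt T)$ in the original units. The rate falls almost as fast as the momentum per collision grows, which accounts for a friction that looks constant. The function $\ln\ln(U/\sqrt T)$ rises only from about $0.8$ to $2.6$ as $U/\sqrt T$ goes from $10$ to $10^6$, so a simulation can hardly distinguish it from a plateau. The lower bound includes $Y=5$, the height used for the load dependence in Ref. [4].

In summary, the dynamic friction of two disks at light load is of the order of the load, and it grows with speed at most as a double logarithm. For $Y\ge5$ this order is exact, so Coulomb's law fails, and the friction coefficient also diverges as $T\to0$ at fixed $U$. The constants are not explicit, and we have not shown that $\mu_-=\mu_+$. Our limit takes $f\to0$ before $t\to\infty$. The stationary state at fixed load, where a disk can jam in a corner of the box, is not covered, and neither is the static friction. Whether the friction is bounded for some heights $4<Y<5$ remains open.

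---

[1] A. Awazu, Phys. Rev. E **63**, 032102 (2001).

[2] T. Munakata and G. Hu, Phys. Rev. E **65**, 066104 (2002).

[3] W. P. K. Zapfe, F. Leyvraz and D. P. Sanders, *Exact hopping and collision times for two hard discs in a box*, arXiv:1908.04749.

[4] A. Awazu, *Liquid-solid phase transition and the change of the frictional force of the system with two particles in a box*, arXiv:cond-mat/0102246.

[5] N. Chernov and J. L. Lebowitz, J. Stat. Phys. **86**, 953 (1997).

[6] N. Chernov, A. Korepanov and N. Simányi, *Stable regimes for hard disks in a channel with twisting walls*, arXiv:1111.4604.

[7] P. M. Bleher, J. Stat. Phys. **66**, 315 (1992); D. Szász and T. Varjú, J. Stat. Phys. **129**, 59 (2007).

[8] C. Marchioro, A. Pellegrinotti, E. Presutti and M. Pulvirenti, J. Math. Phys. **17**, 647 (1976).
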